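# How unpolarized can a King of Quantumness be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kings of Quantumness are the pure spin-$S$ states that minimize the total strength $\mathcal A_M$ of the multipoles of orders $1,\dots,M$. Numerical searches suggest that these multipoles can vanish up to an order proportional to $\sqrt S$. We prove this law: a pure state with $\mathcal A_M=0$ exists whenever $2S+1\ge 4(M+1)^2$. We also show that the largest subspace of such states has dimension of order $S/M^2$. Finally, we locate a sharp transition. At large spin, the minimum of $\mathcal A_M$ is negligible compared with the monopole below $M/\sqrt S=(4\pi/\sqrt3)^{1/2}\approx2.6935$, and not above it. The second half of this statement uses the recent proof that the Cohn–Elkies bound is sharp in the plane.

## I. Introduction

In 2006, Zimba called a spin state anticoherent to order $M$ if the first $M$ moments of its spin are the same in every direction [1]. His examples came from placing the Majorana stars [2] at the vertices of Platonic solids. Björk and collaborators later searched for such states by minimizing the cumulative multipole strength [3], and the minimizers became known as the Kings of Quantumness. The survey of Sánchez-Soto, Klimov, Goldberg and Leuchs [4] poses the central problem: how large can $M$ be for a given spin?

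Baguette *et al.* proved that every order is attained at sufficiently large spin [5]. They used cyclic symmetry, which spaces the Dicke components so widely that they cannot interfere. The growth $S\sim M^2$ is quoted as typical [6], and numerical searches point to $M\approx2\sqrt S$ [7], but we know of no proof that order $\sqrt S$ can be reached. Whole subspaces of anticoherent states have been constructed from finite groups [8] and searched for numerically [9].

A related question concerns permutation-invariant quantum codes. Their length can be quadratic in the distance [10], and very recent work shows that it must be [11–13]. Those constructions do not answer our question, because the codewords need equal multipoles and not vanishing ones.

The classical counterpart of the problem is the existence of spherical $t$-designs with $O(t^2)$ points. Bondarenko, Radchenko and Viazovska settled it by combining sampling inequalities with a topological argument [14]. We borrow that strategy, as well as the use of convex duality to obtain positive quadratures [15]. The additional difficulty here is interference, which has to be cancelled exactly.

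Our aim is to prove the square-root law and to find the order at which the Kings cease to be approximately isotropic. For the second task we use the equality of the purities of complementary subsystems, a form of the quantum MacWilliams identities [16,17]. The large-spin limit of the MacWilliams transform also appears in Ref. [13], and the link between oscillator codes and sphere-packing bounds in Ref. [18]. Our trial states are built from the grid states of Gottesman, Kitaev and Preskill [19].

## II. Multipoles and unpolarized states

We write $N=2S$ and $D=2S+1$, and label the Dicke basis by $|n\rangle=|S,n-S\rangle$, with $0\le n\le N$. Then

$$S_+|n-1\rangle=\sqrt{Db_n}\,|n\rangle,\qquad b_n=\frac{n(D-n)}{D}. \tag{2.1}$$

Note that $b_n\le n$ and $|b_n-b_{n'}|\le|n-n'|$.

Let $T_{Kq}$ be the orthonormal irreducible tensors. The tensor $T_{K0}$ is diagonal, and its entries are the values of a polynomial $p_K(n)$ of degree $K$, with

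$$p_K(0)^2=\frac{2K+1}{D}\prod_{i=1}^K\frac{D-i}{D+i}. \tag{2.2}$$

The multipole strengths of a normalized pure state are

$$\mathfrak w_K=\sum_{q=-K}^K|\langle\psi|T_{Kq}|\psi\rangle|^2,\qquad \mathcal A_M=\sum_{K=1}^M\mathfrak w_K. \tag{2.3}$$

Let $\mathcal V$ be the complex span of the $T_{Kq}$ with $0\le K\le M$, equipped with the Hilbert–Schmidt norm $\|A\|$. By Schur's lemma,

$$\sum_{K\le M}\sum_qT_{Kq}^\dagger T_{Kq}=B\,\mathbb 1,\qquad B=\frac{(M+1)^2}{D}. \tag{2.4}$$

We call a state *unpolarized to order $M$* if $\mathcal A_M=0$, or equivalently if $D\langle\psi|A|\psi\rangle=\operatorname{Tr}A$ for all $A\in\mathcal V$. A subspace is unpolarized if all its states are. If $\psi_1,\dots,\psi_k$ is an orthonormal basis of such a subspace, the vectors $\sqrt D\,T_{Kq}\psi_i$ with $K\le M/2$ are orthonormal. This gives the known counting bound (see, e.g., Ref. [13])

$$2S+1\ge k\,(\lfloor M/2\rfloor+1)^2. \tag{2.5}$$

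Our first result shows that this bound has the right order in both $M$ and $k$.

**Result 1.** *Let $M\ge1$. A state unpolarized to order $M$ exists whenever*

$$2S+1\ge4(M+1)^2. \tag{2.6}$$

*A $k$-dimensional subspace of such states exists whenever $2S+1\ge2200\,k\,(M+1)^2$.*

For approximate isotropy, we measure the multipoles of a King in units of the monopole $\mathfrak w_0=1/D$:

$$\mathcal K(S,M)=(2S+1)\min_\psi\mathcal A_M. \tag{2.7}$$

This is the natural scale. When $M/\sqrt S\to c$, the average of $D\mathcal A_M$ over Haar-random states is $M(M+2)/(D+1)\to c^2/2$.

**Result 2.** *Let $c_*=(4\pi/\sqrt3)^{1/2}$, and let $S\to\infty$ with $M/\sqrt S\to c\in(0,\infty)$. Then*

$$\lim\mathcal K(S,M)=0\qquad\text{if }c<c_*, \tag{2.8}$$

$$\liminf\mathcal K(S,M)\ge c^2/c_*^2-1>0\qquad\text{if }c>c_*. \tag{2.9}$$

Sections III–V prove Result 1, and in them we always have $B\le1/4$. Section VI proves Result 2.

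## III. Sampling the sphere with Dicke states

We first look for a sparse *mixture* of Dicke states with no multipoles up to order $M$.

The Laplacian $\mathcal LA=\sum_{j=x,y,z}[S_j,[S_j,A]]$ has eigenvalue $K(K+1)$ on $T_{Kq}$. It commutes with taking the diagonal part, and on a diagonal operator $f$ it reads

$$(\mathcal Lf)(n)=Db_n[f(n)-f(n-1)]+Db_{n+1}[f(n)-f(n+1)]. \tag{3.1}$$

Choose a nonempty set $X\subset\{0,\dots,N\}$ of *nodes*. Let $G$ be the inverse of (3.1) with zero boundary values on $X$. For $a\in X$, let $H_a$ solve $\mathcal LH_a=0$ off $X$, with value 1 at $a$ and 0 at the other nodes. The matrix $G$ is symmetric, and the maximum principle shows that its entries are nonnegative and that $0\le H_a\le1$. Every function decomposes as

$$f=\sum_{a\in X}f(a)H_a+G\mathcal Lf. \tag{3.2}$$

With $\tau=G1$ and $\bar w_a=\sum_nH_a(n)$, summation gives

$$\sum_nf(n)=\sum_{a\in X}\bar w_af(a)+\sum_n\tau(n)(\mathcal Lf)(n). \tag{3.3}$$

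We say that $X$ is *dense* if

$$M(M+1)\max_n\tau(n)\le\tfrac38. \tag{3.4}$$

We claim that a dense set carries weights $w_a\in[\tfrac25\bar w_a,\tfrac85\bar w_a]$ such that, for all $A\in\mathcal V$,

$$\sum_{a\in X}w_a\langle a|A|a\rangle=\operatorname{Tr}A,\qquad \sum_{a\in X}w_a\|A|a\rangle\|^2\ge\tfrac1{10}\|A\|^2. \tag{3.5}$$

To see this, let $f$ be a real polynomial of degree at most $M$, regarded as a diagonal element of $\mathcal V$. The map $\theta\mapsto e^{i\theta S_x}fe^{-i\theta S_x}$ is a trigonometric polynomial of degree at most $M$ with constant trace norm $\|f\|_1$. Bernstein's inequality gives $\|[S_x,[S_x,f]]\|_1\le M^2\|f\|_1$, and likewise for $S_y$. Hence $\|\mathcal Lf\|_1\le2M^2\|f\|_1$. Since $\mathcal Lf$ is traceless, its positive part has trace at most $M^2\|f\|_1$.

Put $I=\sum_nf(n)$ and $P_\pm=\sum_a\bar w_af_\pm(a)$, where $f_\pm\ge0$ are the positive and negative parts of $f$. Equation (3.3), and the sum of the positive part of (3.2), give respectively

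$$I\le P_+-P_-+\tfrac38\|f\|_1,\qquad \tfrac12(\|f\|_1+I)\le P_++\tfrac38\|f\|_1.$$

Eliminating $\|f\|_1$ yields $I\le\frac85P_+-\frac25P_-$. The right-hand side is the maximum of $\sum_aw_af(a)$ over the allowed box of weights. By the separating hyperplane theorem, some point of the box satisfies $\sum_aw_af(a)=\sum_nf(n)$ for every such $f$. This is the first relation in (3.5), because $\langle n|A|n\rangle$ is a polynomial of degree at most $M$.

For the second relation, we use the Leibniz rule

$$\mathcal L(A^\dagger A)=A^\dagger\mathcal LA+(\mathcal LA)^\dagger A-2\sum_j[S_j,A]^\dagger[S_j,A].$$

It shows that $h(n)=\|A|n\rangle\|^2$ obeys $(\mathcal Lh)(n)\le2\|A|n\rangle\|\,\|(\mathcal LA)|n\rangle\|$. By Cauchy–Schwarz and (3.4), $\sum_n\tau\,\mathcal Lh\le\frac34\|A\|^2$. Then (3.3) gives $\sum_a\bar w_ah(a)\ge\frac14\|A\|^2$, and (3.5) follows.

To check density in practice we need $\tau$ explicitly. In the *gap* between consecutive nodes $a<a'$, the equation $\mathcal L\tau=1$ integrates to

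$$Db_i[\tau(i)-\tau(i-1)]=\xi-i,\qquad a<i\le a'.$$

The boundary conditions make $\xi$ the mean of these indices $i$ with weights $1/b_i$. The maximum of $D\tau$ on the gap therefore equals both $\sum_i(\xi-i)_+/b_i$ and $\sum_i(i-\xi)_+/b_i$. Consequently, for *any* real $\xi'$,

$$D\tau\le\max\Big\{\sum_{a<i\le a'}\frac{(\xi'-i)_+}{b_i},\ \sum_{a<i\le a'}\frac{(i-\xi')_+}{b_i}\Big\} \tag{3.6}$$

on that gap. In the *caps* before the first node and after the last, the same integration holds with $\xi=0$ and $\xi=D$, respectively. Applying (3.3) to the indicator of a node $a$ gives

$$\bar w_a=\xi_+-\xi_-, \tag{3.7}$$

where $\xi_\pm$ belong to the gaps or caps on the right and left of $a$.

## IV. Removing the interference

If we replace the mixture by the superposition $\sum_a\sqrt{w_a}|a\rangle$, cross terms appear. Their size is governed by the symmetric kernel

$$\kappa(n,n')=\sum_{K\le M}\sum_q|\langle n|T_{Kq}|n'\rangle|^2.$$

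It vanishes for $|n-n'|>M$ and is at most $B$, by (2.4). Near the poles it decays on a much shorter scale:

$$\kappa(n+q,n)\le\frac{B^{q+1}}{q!\,(q+1)!}\prod_{i=n+1}^{n+q}b_i. \tag{4.1}$$

To derive this, commute $T_{K0}$ with $S_+$ a total of $q$ times. Each commutator takes a finite difference of $p_K$. The forward-shift formula for the Hahn polynomials $Q_j(n;\alpha,\beta,N)$ [20, Sec. 9.5] then gives

$$|\langle n+q|T_{Kq}|n\rangle|^2=\frac{(K+q)!}{(K-q)!\,q!^2}\,\frac{p_K(0)^2\,Q_{K-q}^2}{\prod_{i=1}^q(D-i)^2}\prod_{i=n+1}^{n+q}Db_i, \tag{4.2}$$

where $Q_j=Q_j(n;q,q,N-q)$. With $x=1-2n/(N-q)\in[-1,1]$ and $K=j+q$, the three-term recurrence is

$$xQ_j=r_jQ_{j+1}+(1-r_j)Q_{j-1},\qquad r_j=\frac{(K+q+1)(N-K)}{(2K+1)(N-q)}\le1.$$

We have $r_j\ge\frac12$ exactly when $(2q+1)N+q\ge2K(K+1)$, which holds for $K\le M$. Thus $|Q_{j+1}-xQ_j|\le|Q_{j-1}-xQ_j|$, so the quantity

$$Q_j^2-2xQ_jQ_{j+1}+Q_{j+1}^2=(Q_{j+1}-xQ_j)^2+(1-x^2)Q_j^2$$

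does not increase with $j$. It starts at $1-x^2$. Hence $|Q_j|\le1$, the case $x=\pm1$ following by continuity.

Now insert (2.2) in (4.2), keeping only the first $q$ factors of its product, and use the telescoping sum

$$\sum_{K=q}^M(2K+1)\frac{(K+q)!}{(K-q)!}=\frac{(M+1)^2}{q+1}\prod_{i=1}^q[(M+1)^2-i^2].$$

Since $D[(M+1)^2-i^2]/(D^2-i^2)\le B$, we obtain (4.1).

Next, take two nodes $a<a'$ at distance $g$. Let $v$ be the average of $b_{a+1},\dots,b_{a'}$, and assume $Bv\le g^2$. Define

$$F(a,a')=\frac{B\,(Bv)^{g/2}}{\Gamma(\frac{g+3}2)^2}\le\frac{2eB}{\pi(g+1)^2}\Big(\frac{2e\sqrt{Bv}}{g+1}\Big)^g, \tag{4.3}$$

where the inequality is Stirling's, and set $F(a',a)=F(a,a')$. Then, for every $n$,

$$\sqrt{\kappa(n,a)\,\kappa(n,a')}\le F(a,a'). \tag{4.4}$$

For $a\le n\le a'$, this follows from (4.1), the arithmetic–geometric mean inequality and the log-convexity of $\Gamma$. For $n>a'$, use $\kappa(n,a')\le B$. Increasing $q=n-a\ge g$ by one multiplies the bound (4.1) by at most $B(v+q)/[(q+1)(q+2)]\le1$, so the estimate at $n=a'$ persists. The case $n<a$ is symmetric.

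Let $A_q$ be the component of $A\in\mathcal V$ along the tensors with index $q$, so that $|\langle n|A|a\rangle|\le\sqrt{\kappa(n,a)}\,\|A_{n-a}\|$. Summing over $n$ with Cauchy–Schwarz gives

$$|\langle a'|A'^\dagger A|a\rangle|\le F(a,a')\,\|A\|\,\|A'\|,\qquad A,A'\in\mathcal V. \tag{4.5}$$

Moreover, the ratio $\Gamma(\frac{g+3}2)^2/\sqrt{g!\,(g+1)!}$ is below $1/20$ for $g=7,8$ and decreases under $g\mapsto g+2$. Therefore

$$\sqrt{B\,\kappa(a,a')}\le F(a,a')/20\qquad(g\ge7). \tag{4.6}$$

We call two distinct nodes *close* if their distance is at most $2M$. For other pairs the left-hand sides of (4.5) and (4.6) vanish. The estimates above lead to the following test.

**Criterion.** *Let $X_1,\dots,X_k$ be disjoint dense sets with weights as in (3.5). Suppose that every close pair in their union has $g\ge7$ and $Bv\le g^2$, and that*

$$\Sigma=\max_i\sum_{a\in X_i}\ \sum_{a'\text{ close to }a}\sqrt{w_aw_{a'}}\,F(a,a')\le0.09. \tag{4.7}$$

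*Then there is a $k$-dimensional subspace unpolarized to order $M$.*

To prove it, let $\Phi$ be the $D\times k$ matrix with columns $\phi_i=\sum_{a\in X_i}\sqrt{w_a}|a\rangle$. By (3.5), (4.5) and the Schur test,

$$\Big\|\sum_iA_i\phi_i\Big\|^2\ge\Big(\frac1{10}-\Sigma\Big)\sum_i\|A_i\|^2\ge\frac1{100}\sum_i\|A_i\|^2 \tag{4.8}$$

for all $A_i\in\mathcal V$. Choose a Hermitian orthonormal basis $\{T_\beta\}$ of $\mathcal V$. The map $\psi\mapsto(\Phi^\dagger T_\beta\psi)_\beta$ is the adjoint of the map bounded below in (4.8). It therefore has a right inverse $\mathcal R$ of norm at most 10.

We regard a family $Y=(Y_\beta)$ of Hermitian $k\times k$ matrices as one tall matrix, with operator norm $\|Y\|_{\rm op}$. The error to be removed is the family

$$E_\beta=\Phi^\dagger T_\beta\Phi-(\operatorname{Tr}T_\beta)\mathbb 1_k.$$

By (3.5), it contains only terms with $a\ne a'$. Each of these has Euclidean length $\sqrt{w_aw_{a'}\kappa(a,a')}$ in the index $\beta$. So (4.6) and the Schur test show that $\eta=\|E\|_{\rm op}$ satisfies $\sqrt B\,\eta\le\Sigma/20<1/100$.

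Set $V=\frac12\mathcal RY$, so that $\Phi^\dagger T_\beta V=\frac12Y_\beta$. Then

$$(\Phi+V)^\dagger T_\beta(\Phi+V)-(\operatorname{Tr}T_\beta)\mathbb 1_k=E_\beta+Y_\beta+V^\dagger T_\beta V. \tag{4.9}$$

By (2.4), the family $(V^\dagger T_\beta V)$ has norm at most $\sqrt B\|V\|_{\rm op}^2\le25\sqrt B\|Y\|_{\rm op}^2$. The continuous map $Y_\beta\mapsto-E_\beta-V^\dagger T_\beta V$ thus sends the ball $\|Y\|_{\rm op}\le2\eta$ into itself. Brouwer's theorem provides a fixed point, at which (4.9) vanishes. The matrix $\Psi=(\Phi+V)/\sqrt D$ then obeys $D\Psi^\dagger A\Psi=(\operatorname{Tr}A)\mathbb 1_k$ for all $A\in\mathcal V$. Taking $A=\mathbb 1$ shows that $\Psi$ is an isometry, and its range is the required subspace.

## V. The square-root law

We begin with a single state, assuming (2.6). For $M=1$ the NOON state suffices, so let $M\ge2$. Define

$$g_j=7+5j,\qquad a_0=1,\qquad a_{j+1}=a_j+\min(g_j,2M+1). \tag{5.1}$$

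For large $M$ this sequence starts $1,8,20,37,59,\dots$. Let $J$ be the first index with $g_J\ge2M+1$. Since $a_J=(g^2+5g-4)/10$ with $g=g_J-5\le2M$, we have

$$a_{J+1}\le0.4M^2+3M+0.6. \tag{5.2}$$

Let $p$ be the last index with $N-2a_p\ge4M+2$. By (5.2), $p\ge J+1$. We take as nodes $a_0,\dots,a_p$ and their mirror images $N-a_j$. The remaining central interval has length between $4M+2$ and $8M+3$. We cut it into two or three gaps with lengths in $[2M+1,3M+1]$.

Let us check that this set is dense. In the caps, $\tau\le1/(D-1)$, which satisfies (3.4). In the central gaps,

$$b_i\ge\frac D4-\frac{(4M+1)^2}D\ge(M+1)^2-4.$$

Taking $\xi'$ at the midpoint in (3.6) gives $D\tau\le(3M+1)^2/\{8[(M+1)^2-4]\}\le\frac32$, which is again enough.

For the other gaps, consider the $g=g_j$ consecutive integers following $a_j$, where $j\le J$. Their midpoint is $\mu=\mu_j=(g^2+1)/10$. Pairing terms symmetric about $\mu$, we find

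$$\frac1g\sum_i\frac1i\le\frac1\mu\Big[1+\frac{(g^2-1)/12}{\mu^2-(g-1)^2/4}\Big]\le\frac1{\mu-1}. \tag{5.3}$$

The last step amounts to $(10\mu-2)(\mu-1)\le12\mu^2-3(g-1)^2$. This is an equality for $j=0$, and it follows from $(g-1)^2\le10\mu$ for $j\ge1$. Equation (5.3) says that

$$\sum_i\frac{(\mu-1-i)_+}{i}\le\sum_i\frac{(i-\mu+1)_+}{i}=:t_j.$$

Direct summation gives $t_0<1.47$, $t_1<1.37$ and $t_2<1.32$. For $j\ge3$, the concavity of $y/(\mu-1+y)$ gives

$$t_j\le\frac{(g+2)^2/8}{\mu-1+(g+2)/4}=\frac{5(g+2)^2}{4g^2+10g-16}\le1.35.$$

On the $j$th gap, $Db_i\ge i(D-a_{j+1})$. So (3.6) with $\xi'=\mu_j-1$ gives $\tau\le t_j/(D-a_{j+1})$. This includes $j=J$, since shortening the gap only removes terms.

For $j\le\min(1,J)$ we have $a_{j+1}\le4(M+1)$, and hence $D-a_{j+1}\ge4M(M+1)$. For all $j\le J$, (5.2) gives $D-a_{j+1}\ge3.6M(M+1)$. Since $1.5/4=1.35/3.6=3/8$, condition (3.4) holds on these gaps. The gaps with $J<j<p$ are translates of the $J$th toward the equator, where the $b_i$ are larger, so the same bound applies. Mirror symmetry covers the rest, and the set is dense.

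We now estimate the interference. Close pairs occur only among $a_0,\dots,a_J$ and among their mirror images.

For $j\le J$, the mean $\xi$ of the $j$th gap is at most $\mu_j$, because $1/b_i$ decreases there. For $j<J$ it is at least $\mu_j-1$. Indeed, (5.3) says this for the weights $1/i$, and the extra factor $D/(D-i)$ in $1/b_i$ is increasing. By (3.7), $\bar w_{a_j}\le g_j-\frac32$ for $j\le J$. Hence $\sqrt{w_aw_{a'}}\le\frac85(g+1)$ for any two of these nodes at distance $g$. Using $B\le\frac14$ and $v\le\mu=(a+a'+1)/2$ in (4.3), we get

$$\sqrt{w_aw_{a'}}\,F(a,a')\le\frac{0.7}{g+1}\Big(\frac{e\sqrt\mu}{g+1}\Big)^g. \tag{5.4}$$

For neighboring nodes, $\mu=(g^2+1)/10$. Since $e/\sqrt{10}<0.86$ and $[(g^2+1)/(g+1)^2]^{g/2}\le e^{-49/64}$, these pairs contribute at most

$$0.33\sum_{g=7,12,17,\dots}\frac{0.86^g}{g+1}\le0.33\Big[\frac{0.86^7}8+\frac{0.86^{12}}{13}+\frac{0.86^{17}}{18(1-0.86^5)}\Big]<0.0215.$$

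For nodes $m\ge2$ steps apart, we have $g\ge19$, $g/m\ge5m/2$, and

$$10\mu=(g/m)^2+\tfrac{25}4(m^2-1)+1\le g^2/2.$$

Thus $e\sqrt\mu/(g+1)<0.61$. There are at most $g$ such pairs at distance $g$, so they contribute at most $0.7\sum_{g\ge19}0.61^g<0.0002$.

In both cases $g\ge7$ and $Bv\le g^2$. Counting both orderings and both poles gives $\Sigma<4\times0.0217<0.09$. The criterion applies, and (2.6) is proved.

We turn to subspaces, for which $kB\le1/2200$. Extend $b_y$ to real $y$ and put $\gamma(y)=1+\sqrt{Bb_y}$, so that

$$|\gamma(y)-\gamma(y')|\le\sqrt{B|y-y'|}.$$

Starting at 0, step from each node $a$ by $\lceil22\gamma(a)\rceil$ for as long as the result is at most $N$. Assign the nodes cyclically to $X_1,\dots,X_k$.

Consider an interval covered by at most $k$ steps, with length $\ell$, on which $\gamma$ has maximum $\gamma^*$. Then $\ell\le44k\gamma^*$, so $\gamma$ varies by at most $\sqrt{\gamma^*/50}\le\gamma^*/2$ on it. In particular, the first $k$ steps cover at most $88k<N$, and no $X_i$ is empty.

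Every gap or cap of an $X_i$ is such an interval. If $\gamma^*\ge4$, it is a gap on which $Bb_y\ge(\gamma^*/4)^2$, and

$$BD\tau\le B\ell^2/\min b_y\le16(44kB)^2<\tfrac38.$$

If $\gamma^*<4$, then $\ell\le176k\le D/4$. Up to reflection, all its indices then satisfy $i\le3D/4$, so $D\tau\le\sum_ii/b_i\le4\ell$ and $BD\tau\le0.32$. As $M(M+1)\le BD$, each $X_i$ is dense.

By (3.7), $w_a\le\frac85[176k\gamma(a)+1]$. Between two nodes $a<a'$ at distance $g\ge22$, we have $\gamma\le\gamma(a)+\sqrt{Bg}\le g/11$. It follows that

$$Bv\le(g/11)^2,\qquad \sqrt{w_aw_{a'}}\le26kg,\qquad F(a,a')\le2Bg^{-2}2^{-g}.$$

Both nodes have $b\le g^2/B$, so each lies within $2g^2/B$ of an end of the interval $[0,D]$. The nodes of one $X_i$ are at least $k$ apart, so at most $6g^2/(kB)$ of them qualify. Each has at most two partners at distance $g$. Therefore

$$\Sigma\le624\sum_{g\ge22}g\,2^{-g}<0.01,$$

and the criterion completes the proof of Result 1.

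## VI. The hexagonal threshold

We now view the spin as $N$ symmetrized qubits. Let $\varrho^{(d)}$ be the reduced state of $d-1$ of them, which is a spin state of dimension $d$. The partial trace commutes with rotations, so it rescales each multipole order by a constant. Evaluating the constant on a coherent state with (2.2), we find

$$Z(d):=d\operatorname{Tr}[(\varrho^{(d)})^2]=\sum_Km_K(d)\,D\mathfrak w_K,\qquad m_K(d)=\prod_{i=1}^K\frac{(d-i)(D+i)}{(d+i)(D-i)}. \tag{6.1}$$

Here $0\le m_K(d)\le1$, with $m_K(d)=0$ for $K\ge d$. Complementary parts of a pure state have equal purity, so

$$Z(d)/d=Z(d')/d'\qquad\text{if }d+d'=D+1. \tag{6.2}$$

Introduce $x_K=K(K+1)/D$, $u_d=D/d-1$, and the measure

$$\nu_S=\sum_KD\mathfrak w_K\,\delta_{x_K}.$$

It has unit mass at the origin, and $\nu_S([0,x_M])=1+D\mathcal A_M$.

The logarithm of the $i$th factor in (6.1) is $2\operatorname{artanh}(i/D)-2\operatorname{artanh}(i/d)$. Since $\operatorname{artanh}$ has slope at least one,

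$$m_K(d)\le e^{-(u_d-u_{d'})x_K}m_K(d')\qquad(d\le d'\le D). \tag{6.3}$$

Also, if $u_d\to u>0$, then $m_K(d)-e^{-ux_K}\to0$ uniformly for bounded $x_K$.

Consider a sequence of states with $\nu_S([0,x_0])\le C$ for some $x_0>0$. Take any $u>1$ so large that $e^{-(u-1/u)x_0}\le1/(2u)$. Choose complementary $d,d'$ with $u_d\to u$, so that $u_{d'}\to1/u$ and $d/d'\to1/u$. By (6.2) and (6.3),

$$\frac d{d'}Z(d')=Z(d)\le C+e^{-(u_d-u_{d'})x_0}Z(d'),$$

whence $\limsup Z(d')\le2uC$. This bounds $\nu_S$ on every bounded interval. Since $1/u$ is arbitrarily small, (6.3) also makes the tails of the sums (6.1) uniformly small.

A subsequence of $\nu_S$ therefore converges vaguely to a measure $\nu$ on $[0,\infty)$, with $\nu(\{0\})\ge1$. Along it, $Z(d)\to\int e^{-ux}d\nu$ whenever $u_d\to u>0$. Equation (6.2) becomes

$$\int e^{-ux}\,d\nu=\frac1u\int e^{-x/u}\,d\nu\qquad(u>0). \tag{6.4}$$

In particular, $\nu([0,x])=O(1+x)$.

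Regard a radial function $f(y)$ on $\mathbb R^2$ as a function of $x=\pi|y|^2$, and let $\hat f(y')=\int f(y)e^{-2\pi iy\cdot y'}d^2y$. Then (6.4) is the Gaussian case of

$$\int f\,d\nu=\int\hat f\,d\nu. \tag{6.5}$$

Differentiating at $u=1$ gives (6.5) for polynomials in $x$ times $e^{-x}$, and these are dense among radial Schwartz functions. Gaussian smoothing and cutoff, with dominated convergence, extend it to all continuous radial $f$ for which $f$ and $\hat f$ are $O(|y|^{-2-\delta})$ with some $\delta>0$.

Suppose that such a real function obeys the Cohn–Elkies conditions [21]: $f(y)\le0$ for $|y|\ge1$, $\hat f\ge0$, and $\hat f(0)>0$. Write $\Delta_f=\pi f(0)/[4\hat f(0)]$ for the bound that it gives on the density of circle packings. Since $\hat f\ge0$, we have $f\le f(0)$. Applying (6.5) to $f(y/R)$ yields

$$f(0)\,\nu([0,\pi R^2))\ge R^2\hat f(0).$$

If $\liminf\mathcal K(S,M)$ is finite, apply this to a sequence of Kings that realizes it. As $x_M\to c^2/2$, we may let $\pi R^2$ increase to $c^2/2$. In either case,

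$$\liminf\mathcal K(S,M)\ge\frac{c^2}{8\Delta_f}-1. \tag{6.6}$$

Reference [22] proves, using interval arithmetic, that there is a radial Schwartz function satisfying these conditions with $\Delta_f=\pi/(2\sqrt3)$. For this function $8\Delta_f=c_*^2$, which establishes (2.9).

That preprint is needed only for the exact constant. The Bessel-type function of Ref. [21, Prop. 6.1] has $\Delta_f=j_{1,1}^2/16$, where $j_{1,1}\approx3.8317$ is the first positive zero of $J_1$. It gives (2.9) with $2.71$ in place of $c_*$.

It remains to construct states that reach the threshold. Let $x_*=2\pi/\sqrt3=c_*^2/2$, and consider the triangular lattice

$$\Lambda=\{\lambda=\sqrt{x_*}\,(j+le^{i\pi/3}):j,l\in\mathbb Z\},\qquad \chi(\lambda)=(-1)^{jl}.$$

Its cell has area $\pi$. If $W(\alpha)$ is the displacement operator of a harmonic oscillator, the operators $U_\lambda=\chi(\lambda)W(\lambda)$ satisfy $U_\lambda U_{\lambda'}=U_{\lambda+\lambda'}$. Define

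$$\vartheta(\alpha)=\sum_{\lambda\in\Lambda}\langle0|W(\alpha)U_\lambda|0\rangle,$$

where $|0\rangle$ is now the oscillator vacuum. This function is smooth, with polynomially bounded derivatives, and $\vartheta(\lambda)=\chi(\lambda)\vartheta(0)$ on the lattice. Moreover $\vartheta(0)>1$: the origin contributes 1, the first shell $2e^{-x_*/2}>0.32$, and the other shells less than $0.04$ in absolute value.

Scale the Bloch sphere to have area $\pi N$. Its coherent states are $|z\rangle=\zeta_z^{\otimes N}$, with $\zeta_z=(1,z)/\sqrt{1+|z|^2}$. Taking $L=\ln N$, form the patch

$$\sum_{\lambda\in\Lambda\cap[-L,L]^2}\chi(\lambda)\,|z=\lambda/\sqrt N\rangle. \tag{6.7}$$

Up to $o(1)$ in distances, it occupies a square of side $2L$.

Discard polar caps of radius $N^{1/4}$, and cut the rest of the sphere along parallels and meridians into nearly square cells with sides of about $2L+2$. Rotate one copy of (6.7) into the center of each cell, and let $\Psi_S$ be the sum of the copies. It contains $P=(1+o(1))N$ coherent states, with mutual distances at least 1.

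Label their spinors by $\zeta_i$ and their signs by $\chi_i$. Fix $u>0$, put $s=1/(1+u)$, and take $r=d-1=\lfloor sN\rfloor$. Then

$$\|\Psi_S\|^4\operatorname{Tr}[(\varrho^{(d)})^2]=\sum_{1,2,3,4}\chi_1\chi_2\chi_3\chi_4\,\langle\zeta_1|\zeta_2\rangle^r\langle\zeta_3|\zeta_4\rangle^r\langle\zeta_1|\zeta_4\rangle^{N-r}\langle\zeta_3|\zeta_2\rangle^{N-r}. \tag{6.8}$$

Spinors at distance $\rho$ have overlap of modulus $\cos(\rho/\sqrt N)\le e^{-\rho^2/2N}$. With the first point fixed, the sum over the other three is therefore uniformly bounded and has uniformly small tails. All but $o(P)$ points are farther than $\sqrt L$ from the edge of their patch. For these points, the sum tends to the corresponding sum over the infinite lattice. The same argument gives $\|\Psi_S\|^2=P[\vartheta(0)+o(1)]$.

In terms of oscillator coherent states $|\lambda\rangle=W(\lambda)|0\rangle$, the product of overlaps in (6.8) tends to

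$$\langle\lambda_1|\lambda_4\rangle\langle\lambda_3|\lambda_2\rangle\,e^{s(\bar\lambda_1-\bar\lambda_3)(\lambda_2-\lambda_4)}=\int\frac{d^2\alpha}{\pi s}\,e^{-u|\alpha|^2}\langle\lambda_1|W(\alpha)|\lambda_4\rangle\langle\lambda_3|W(-\alpha)|\lambda_2\rangle.$$

After inserting the signs and summing over $\lambda_2$ and $\lambda_4$, the two matrix elements become

$$\vartheta(\alpha)\,\vartheta(-\alpha)\,e^{2i\operatorname{Im}[\alpha(\bar\lambda_1-\bar\lambda_3)]}.$$

The sum over $\lambda_3$ is done with Poisson's formula, $\sum_\lambda e^{2i\operatorname{Im}(\alpha\bar\lambda)}=\pi\sum_\lambda\delta^2(\alpha-\lambda)$. It gives $s^{-1}\vartheta(0)^2\sum_\lambda e^{-u|\lambda|^2}$, independently of $\lambda_1$. Since $d/P\to s$, we conclude that

$$Z(d)\longrightarrow\sum_{\lambda\in\Lambda}e^{-u|\lambda|^2}\qquad\text{for every }u>0. \tag{6.9}$$

In particular $\nu_S([0,1])$ is bounded, so the compactness argument above applies. By uniqueness of Laplace transforms, every limit measure equals $\sum_\lambda\delta_{|\lambda|^2}$. This measure has unit mass at the origin and no other mass below $x_*$. If $c<c_*$, then $x_M\to c^2/2<x_*$, and hence $1+D\mathcal A_M\to1$ for the normalized states $\Psi_S$. This proves (2.8) and completes Result 2.

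## VII. Concluding remarks

Let $M_{\max}(S)$ be the highest order to which a pure spin-$S$ state can be unpolarized. Our two results give

$$\Big\lfloor\tfrac12\sqrt{2S+1}\Big\rfloor-1\le M_{\max}(S)\le[c_*+o(1)]\sqrt S. \tag{7.1}$$

The lower bound establishes the square-root law for every spin. The upper bound lowers the coefficient $2\sqrt2\approx2.83$ of the counting argument to $c_*\approx2.69$. No smaller coefficient is possible if the multipoles need only be negligible compared with the monopole, and superpositions of coherent states on locally triangular grids attain this value.

We have not determined the coefficient for *exact* cancellation. The numerical value 2 [7] matches a count of $M(M+2)$ equations in $4S$ real unknowns, and it lies inside the interval $[1/\sqrt2,c_*]$ proved here. If it is correct, then for $2<M/\sqrt S<c_*$ the Kings become isotropic at large spin without ever being exactly so.

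## References

1. J. Zimba, Electron. J. Theor. Phys. **3**, 143 (2006).
2. E. Majorana, Nuovo Cimento **9**, 43 (1932).
3. G. Björk, A. B. Klimov, P. de la Hoz, M. Grassl, G. Leuchs, and L. L. Sánchez-Soto, Phys. Rev. A **92**, 031801(R) (2015).
4. L. L. Sánchez-Soto, A. B. Klimov, A. Z. Goldberg, and G. Leuchs, *The quantum sky of Majorana stars*, arXiv:2601.20922.
5. D. Baguette, F. Damanet, O. Giraud, and J. Martin, *Anticoherence of spin states with point group symmetries*, arXiv:1509.08300.
6. D. Baguette and J. Martin, *Anticoherence measures for pure spin states*, arXiv:1707.01246.
7. J. Denis and J. Martin, *Extreme depolarization for any spin*, arXiv:2106.11680.
8. R. Pereira and C. Paul-Paddock, *Anticoherent subspaces*, arXiv:1610.05841.
9. E. Serrano-Ensástiga, C. Chryssomalakos, and J. Martin, *Quantum metrology of rotations with mixed spin states*, arXiv:2404.15548.
10. Y. Ouyang, Phys. Rev. A **90**, 062317 (2014).
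11. Y.-X. Zhang and J.-L. Chen, *Optimal lengths of permutation-invariant quantum codes*, arXiv:2612.00683.
12. T. van Meer, V. Visnevskyi, L. J. Bond, J. Minář, M. Ozols, and A. Safavi-Naini, *Optimal bounds on permutation-invariant quantum error-correcting codes*, arXiv:2612.19024.
13. A. Barg, *On the minimum length of permutation-invariant codes*, arXiv:2612.37222.
14. A. Bondarenko, D. Radchenko, and M. Viazovska, Ann. of Math. **178**, 443 (2013).
15. H. N. Mhaskar, F. J. Narcowich, and J. D. Ward, Math. Comp. **70**, 1113 (2001).
16. E. M. Rains, IEEE Trans. Inf. Theory **44**, 1388 (1998).
17. For the SU(2) identities, see C. Bumgardner, *Codes in W\*-metric spaces: theory and examples* (2012), and E. Kubischta and I. Teixeira, *MacWilliams identities for intrinsic quantum codes*, arXiv:2604.16023.
18. A. G. Burchards, *Continuous-variable quantum MacWilliams identities* (2025).
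19. D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A **64**, 012310 (2001).
20. R. Koekoek, P. A. Lesky, and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues* (Springer, 2010).
21. H. Cohn and N. Elkies, Ann. of Math. **157**, 689 (2003).
22. OpenAI, *A sharp Fourier certificate for planar circle packing*, preprint, github.com/openai/math (September 2026).
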